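\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\no}[1]{\|#1\|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On singular ground states of a Cahn--Hilliard type model for tumour growth with mechanical effects}
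\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In Cahn--Hilliard models with mechanical effects, the equilibrium shape of a tumour, or of a precipitate in an alloy, minimises the sum of its perimeter and a linear elastic energy. If the two phases have the same elasticity tensor, isotropic surface tension keeps the interface regular. We show that this fails in three dimensions when the tensors differ. For an explicit pair of transversely isotropic materials and all volumes above a threshold, every global minimiser has sharp tips. At these points the inclusion has a small positive density, and the elastic energy concentrates at the same rate as at the front of a crack. The tips persist for an open set of elasticity tensors and misfit strains, and they occur in the sharp interface limit of the ground states of the phase field model in bounded domains. The proof rests on a hidden maximum principle: one component of the strain solves the adjoint of a scalar elliptic equation in non-divergence form.
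\end{abstract}

\section{Introduction}
A tumour deforms the tissue around it, and the resulting stresses act back on its shape. Phase field models describe this interplay by coupling a Cahn--Hilliard equation to linear elasticity, as in the theory of Larch\'e and Cahn \cite{LC} for alloys. Building on Lima et al.~\cite{Lima}, Garcke, Lam and Signori \cite{GLS} analysed a model of this kind. For constant mobility its mechanical part reads
\begin{subequations}\label{sys}
\begin{align}
\varphi_t&=\Delta\mu+U,\\
\mu&=-\eps\Delta\varphi+\eps^{-1}\psi'(\varphi)-\chi\sigma+W_{,\varphi}(\varphi,\E(\bu)),\\
\bm 0&=\dv W_{,\E}(\varphi,\E(\bu)).
\end{align}
\end{subequations}
Here $\varphi$ is close to $1$ in the tumour and to $-1$ in the host, $\bu$ is the displacement and $\E(\bu)$ its symmetric gradient. Furthermore, $\sigma$ is the nutrient, $\chi$ the chemotactic sensitivity, $U$ a growth term and $\psi$ a double-well potential. The elastic energy density is
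\[
W(s,e)=\tfrac12(e-\bar\E(s)):\C(s)(e-\bar\E(s)),
\]
with elasticity tensor $\C$ and stress-free strain $\bar\E$. For $U=0$ and a frozen nutrient, \eqref{sys} is the mass-conserving gradient flow of
\begin{equation}\label{Eeps}
E_\eps(\varphi,\bu)=\int_\Omega\frac\eps2|\nabla\varphi|^2+\frac1\eps\psi(\varphi)+W(\varphi,\E(\bu))-\chi\sigma\varphi\,dx .
\end{equation}

Weak solutions are constructed in \cite{GLS} for phase-dependent $\C$, whereas the $H^2$-regularity of $\varphi$ and uniqueness are obtained there for constant $\C$. Since tumour and host have different moduli, one would like to know how much regularity survives without this restriction. We study this question for the tumour boundary in the most favourable situation, that of global energy minimisers. As $\eps\to0$ the first three terms of \eqref{Eeps} converge, see Garcke \cite{G08}, to
\begin{equation}\label{F}
\F(A,\bu;\Omega)=P(A,\Omega)+\int_{\Omega\setminus A}Q_0(\E(\bu))\,dx+\int_{\Omega\cap A}Q_1(\E(\bu)-\E^*)\,dx .
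\end{equation}
The set $A$ is the tumour, $P$ is the perimeter, $Q_0$ and $Q_1$ are the quadratic elastic energies of the two phases, and $\E^*$ is the misfit strain. Minimising \eqref{F} at fixed volume is also the classical problem of the equilibrium shape of a coherent precipitate.

For $Q_0=Q_1$ the interface of a minimiser is of class $C^{1,\alpha}$, see Remark \ref{rem:hom}. For $Q_0\neq Q_1$, a strain of size $|x|^{-1/2}$ makes the elastic energy of a ball comparable to the area of an interface crossing it. It is then unclear whether surface tension still prevails on small scales. We prove that it need not: \emph{there is a non-empty open set of materials for which every minimiser of \eqref{F} in three dimensions has singular points.}

For the modelling and computation of precipitate shapes we refer to \cite{FPL,JC,TSV}, for the analysis of the Cahn--Larch\'e system to \cite{G03}, and for scaling laws of the minimal energy to Kn\"upfer and Kohn \cite{KK}. The regularity theory for sums of bulk and surface energies goes back to Ambrosio and Buttazzo \cite{AB} and Lin \cite{Lin}, who treated scalar Dirichlet energies. In that case the interface is regular outside a set of dimension strictly less than that of the interface, see De Philippis and Figalli \cite{DF} and Fusco and Julin \cite{FJ}. Stronger statements are available for small contrast \cite{EF} and in the plane \cite{Lar}. Partial regularity for more general energies is due to Lin and Kohn \cite{LK} and, for a class of optimal design problems that includes linear elasticity, to Arroyo-Rabasa \cite{AR}. These results allow for a singular set but do not produce one, and we know of no earlier example of a singular minimiser of \eqref{F} in three dimensions.

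The closest phenomenon is the Taylor cone on a drop in an electric field \cite{Tay,LHL,RC}. Such cones are found as critical points, and restrictions on their angle are proved in \cite{FJ}. The slender body analysis of Stone, Lister and Brenner \cite{SLB} suggested the needles that we use as competitors. We do not, however, construct a cone, and we assume no symmetry of the minimiser.

Our argument has three ingredients.
\begin{enumerate}[label=(\roman*)]
\item For a particular pair of tensors, the dilatation $m$ of horizontal planes solves $\pd_z^2m+\Delta'(bm)=0$ with a two-valued coefficient $b$. This equation forces $m\geq0$, whatever the shape of $A$.
\item Above the top of $A$ the function $m$ is small, because otherwise inserting a thin needle would lower the energy. Positivity carries this bound below the top. As a result $A$ cannot become thick as one zooms in on its highest point.
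\item A Liouville type theorem restores the sign of $m$ on small scales. This makes the tip stable under perturbations of the tensors that destroy the scalar structure.
\end{enumerate}

The results are stated in Section 2. Section 3 provides existence and compactness of minimisers, and Section 4 contains the estimates for the explicit materials. In Section 5 we complete the description of the tips and prove their stability. Section 6 returns to the phase field energy.

\section{Main results}
We write $x=(x',z)\in\R^2\times\R$ and $\bu=(\bu',u_3)$. The operators $\nabla'$, $\dv'$, $\curl'$ and $\Delta'$ act on $x'$. Balls in $\R^3$ are denoted by $B_r$, discs in $\R^2$ by $D_r$, and $K_r:=D_r\times(-r,r)$. For a set $A$ of locally finite perimeter, $\pd A$ is the closure of its reduced boundary, and inclusions of sets are understood up to null sets. We refer to \cite{Maggi} for the standard facts on such sets. We put
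\[
\dot H^1:=\{\bu\in L^6(\R^3)^3:\nabla\bu\in L^2(\R^3)^{3\times3}\},
\]
and recall that $\no{\nabla\bu}_{L^2}^2\le2\no{\E(\bu)}_{L^2}^2$ on this space.

A \emph{material} is a triple $\bd=(Q_0,Q_1,\E^*)$ of two positive definite quadratic forms on $\R^{3\times3}_{\rm sym}$ and a symmetric matrix. Materials form an open subset of $\R^{48}$. We write $Q_i(\cdot,\cdot)$ for the associated symmetric bilinear forms and $\F(A,\bu):=\F(A,\bu;\R^3)$.

\begin{defn}[Ground state]
A ground state of volume $V>0$ is a minimiser of $\F(A,\bu)$ among all $A\subset\R^3$ with $|A|=V$ and all $\bu\in\dot H^1$.
\end{defn}

\begin{defn}[Tip]\label{def:tip}
Let $\alpha>0$. A point $x_0\in\pd A$ is an $\alpha$-tip of $(A,\bu)$ if there are $c,r_0>0$ such that $A\cap B_{r_0}(x_0)$ lies on one side of the horizontal plane through $x_0$ and, for all $r\in(0,r_0]$,
\[
c\,r^3\le|A\cap B_r(x_0)|\le\alpha\,r^3,\qquad c\,r^2\le\int_{B_r(x_0)}|\E(\bu)|^2\,dx\le c^{-1}r^2 .
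\]
\end{defn}

If $\alpha<2\pi/3$, then $\pd A$ is not a $C^1$-surface near an $\alpha$-tip. The lower bound on the volume excludes a cusp. The second pair of inequalities says that the strain has size $r^{-1/2}$ in the mean.

\begin{thm}[Existence]\label{thm:ex}
For every material and every $V>0$ there exists a ground state $(A,\bu)$. For every ground state the set $A$ is bounded.
\end{thm}

To define our explicit materials, let $\delta\in(0,1/4)$ and
\begin{equation}\label{Qb}
\begin{aligned}
Q^b(e):={}&\big(b-\tfrac\delta2\big)(e_{11}+e_{22})^2+\tfrac\delta2\big((e_{11}-e_{22})^2+4e_{12}^2\big)\\
&+4(e_{13}^2+e_{23}^2)-2(e_{11}+e_{22})e_{33}+\tfrac4\delta e_{33}^2 .
\end{aligned}
\end{equation}
This form is positive definite for $b\ge\delta$. The material $\bd_\delta$ is given by
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item the elastic energies $Q_0=Q^1$ and $Q_1=Q^\delta$,
\item the misfit strain $\E^*=(1-\delta)\operatorname{diag}(2/\delta,2/\delta,1)$.
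\end{enumerate}
Both phases are transversely isotropic. They differ in a single modulus, the resistance to dilatation of horizontal planes.

\begin{thm}[Singular ground states]\label{thm:tip}
There are absolute constants $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$ and $V\ge\delta^2$, and let $(A,\bu)$ be any ground state of volume $V$ for $\bd_\delta$. Then every highest and every lowest point $x_0$ of $\pd A$ is a $\delta^{2/3}$-tip, and
\begin{equation}\label{perbound}
P(A,B_r(x_0))\le C\delta^{1/2}\log^2(1/\delta)\,r^2\qquad\text{for all }0<r\le\sqrt\delta/4 .
\end{equation}
\end{thm}

The next result shows that the algebraic relations built into \eqref{Qb} are not needed for the conclusion.

\begin{thm}[Stability]\label{thm:stab}
Let $\delta$ and $V$ be as in Theorem \ref{thm:tip}. There is a neighbourhood of $\bd_\delta$ in $\R^{48}$ such that, for every material in it, every ground state of volume $V$ has at least two $\delta^{2/3}$-tips.
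\end{thm}

Finally we consider the phase field energy with the boundary conditions of \cite{GLS} and zero traction. We assume the following.
\begin{enumerate}[label=$(\mathrm{B\arabic*})$]
\item $\Omega\subset\R^3$ is a bounded Lipschitz domain and $\Gamma_D\subset\pd\Omega$ is relatively open and non-empty.
\item $\sigma\in C^0(\overline\Omega)$ satisfies $\max_{\pd\Omega}\sigma<\max_{\overline\Omega}\sigma$.
\item $\psi(s)=\frac9{32}(s^2-1)^2$, so that the surface tension equals one.
\item $\C$ is continuous, bounded, symmetric and uniformly positive definite, $\bar\E$ is Lipschitz continuous, and $W(-1,e)=Q_0(e)$, $W(1,e)=Q_1(e-\E^*)$ for a material $\bd$.
\end{enumerate}
For $L\ge1$ let $E_{\eps,L}$ be the energy \eqref{Eeps} on $\Omega_L:=L\Omega$ with nutrient $\sigma_L:=\sigma(\cdot/L)$. We minimise it over all $\varphi\in H^1(\Omega_L)$ with $\int_{\Omega_L}(1+\varphi)=2V$ and all $\bu$ in
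\[
X(\Omega_L):=\{\bu\in H^1(\Omega_L)^3:\bu=\bm0\text{ on }L\Gamma_D\}.
\]
Minimisers exist by the direct method.

\begin{thm}[Sharp interface limit]\label{thm:pf}
Assume $(\mathrm{B1})$--$(\mathrm{B4})$, and let $\delta$ and $V$ be as in Theorem \ref{thm:tip}. For every sufficiently large $\chi$ there are $L_0$ and a neighbourhood $\mathcal U$ of $\bd_\delta$ such that the following holds for $L\ge L_0$ and $\bd\in\mathcal U$. Every sequence of minimisers of $E_{\eps,L}$ with $\eps\to0$ has a subsequence converging in $L^2\times H^1$ to a pair $(2\cdot\one_A-1,\bu)$, and $(A,\bu)$ has at least two $\delta^{2/3}$-tips in the interior of $\Omega_L$.
\end{thm}

\begin{remark}\label{rem:hom}
The tips are caused by the difference of the elasticity tensors. If $Q_0=Q_1$, Calder\'on--Zygmund estimates give $\nabla\bu\in L^p$ for all $2\le p<\infty$. By Lemma \ref{lem:loc} below, a ground state then minimises the perimeter in small balls $B_r$ up to an error $C_pr^{3-3/p}$. Hence $\pd A$ is a $C^{1,\alpha}$-surface by Tamanini's theorem \cite{Tam}.
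\end{remark}

\begin{remark}
Multiplying $\E^*$ or the surface tension by a positive constant only changes the unit of length, so the size of the misfit in $(\mathrm{A2})$ is immaterial. The anisotropy, in contrast, is essential to our proof. We make no claim for isotropic phases or for the evolution problem. We also do not prove that the blow-up at a tip is an exact cone.
\end{remark}

\section{Existence}
The arguments of this section hold for all materials and adapt known techniques: concentration-compactness \cite{Lions}, Almgren's volume-fixing variations (see \cite{Maggi}), and the decay argument of \cite[Section 4]{FJ}.

\subsection{Minimising sequences}
Let $f(V)$ be the infimum of $\F$ at volume $V$, and $f(0):=0$. The dilation $(A,\bu)\mapsto(tA,t\bu(\cdot/t))$ multiplies the perimeter by $t^2$, and it multiplies the volume and the elastic energy by $t^3$. Together with the isoperimetric inequality this shows that
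\begin{equation}\label{fmono}
f\text{ is continuous and non-decreasing, and }f(V)/V\text{ is strictly decreasing.}
\end{equation}
In particular $f(V_1)+f(V-V_1)>f(V)$ for $0<V_1<V$.

\begin{lem}\label{lem:cc}
Let $|A_n|\to V>0$, $\bu_n\in\dot H^1$ and $\F(A_n,\bu_n)\to f(V)$. After translations and along a subsequence, $A_n\to A$ in $L^1(\R^3)$ and $\bu_n\rightharpoonup\bu$ in $\dot H^1$, where $(A,\bu)$ is a ground state.
\end{lem}

\begin{proof}
The quantities $P(A_n)$ and $\no{\nabla\bu_n}_{L^2}$ are bounded. Summing the Sobolev inequality over a grid of unit cubes $T$ gives
\[
|A_n|\le C\max_T|A_n\cap T|^{1/3}\,(P(A_n)+|A_n|).
\]
After translations we may therefore assume that $A_n\to A$ in $L^1_{\rm loc}$ with $V_1:=|A|>0$, and that $\bu_n\rightharpoonup\bu$.

Fix $J\in\mathbb N$. By Hardy's inequality and the pigeonhole principle there is $R\in\{4^j:J<j\le2J\}$ such that, along a subsequence,
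\[
\int_{B_{2R}\setminus B_{R/2}}|\nabla\bu_n|^2+|x|^{-2}|\bu_n|^2+\one_{A_n}\,dx\le C/J .
\]
Choose $\rho_n\in(R,2R)$ with $\Ha(A_n\cap\pd B_{\rho_n})\le C/R$. Let $\zeta$ vanish on $B_{R/2}$, equal $1$ outside $B_R$, and satisfy $|\nabla\zeta|\le C/R$. Then
\[
\F(A_n,\bu_n)\ge\F(A_n,\bu_n;B_{R/2})+\F(A_n\setminus B_{\rho_n},\zeta\bu_n)-C/J .
\]
We let $n\to\infty$ and then $J\to\infty$. Lower semicontinuity and the continuity of $f$ yield
\[
f(V)\ge\F(A,\bu)+f(V-V_1)\ge f(V_1)+f(V-V_1).
\]
Hence $V_1=V$, and $(A,\bu)$ is a ground state.
\end{proof}

\subsection{Local minimality}
We call $(A,\bu)$ a \emph{$\Lambda$-minimiser} in an open set $O$ if, for every ball $B\Subset O$,
\[
\F(A,\bu;B)\le\F(\tilde A,\bu+\bv;B)+\Lambda|A\triangle\tilde A|
\]
whenever $A\triangle\tilde A\Subset B$ and $\bv\in H^1$ has compact support in $B$. Taking $\tilde A=A$ shows that $\bu$ is an \emph{equilibrium}, that is,
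\begin{equation}\label{equil}
\int_{O\setminus A}Q_0(\E(\bu),\E(\bv))+\int_{O\cap A}Q_1(\E(\bu)-\E^*,\E(\bv))=0\quad\text{for all such }\bv .
\end{equation}
The rescaled pair
\begin{equation}\label{rescale}
\big((A-x_0)/r,\ r^{-1/2}\bu(x_0+r\,\cdot)\big)
\end{equation}
is an $r\Lambda$-minimiser for the material $(Q_0,Q_1,r^{1/2}\E^*)$.

\begin{lem}\label{lem:loc}
Let $O$ be a ball or $\R^3$, let $\bd_n\to\bd$, and let $p_n$ be bounded in $L^\infty(O)$. Suppose that $(A_n,\bu_n)$ minimises $\F(\cdot,\cdot\,;O)+\int_{A\cap O}p_n$ for the material $\bd_n$ with respect to compactly supported, volume preserving variations. Suppose also that $P(A_n,O)+\no{\nabla\bu_n}_{L^2(O)}$ is bounded and that $A_n\to A$ in $L^1_{\rm loc}(O)$ with $P(A,O)>0$. Then there are $\Lambda,r_1>0$ such that, for large $n$, $(A_n,\bu_n)$ is a $\Lambda$-minimiser in every ball of radius $r_1$ contained in $O$.
\end{lem}

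\begin{proof}
Choose fields $X_1,X_2\in C_c^\infty(O)^3$ with disjoint supports and $\int_A\dv X_i=1$. For small $r_1$, each ball of radius $r_1$ misses the support of one $X_i$. Its flow $\Phi_t$ satisfies $\frac d{dt}|\Phi_t(A_n)\cap O|\ge\frac12$ for large $n$ and small $|t|$.

Given a competitor $(\tilde A,\tilde\bu)$ in that ball, we restore the volume by passing to $(\Phi_t(\tilde A),\tilde\bu\circ\Phi_t^{-1})$ with some $|t|\le2|A_n\triangle\tilde A|$. On the support of $X_i$ the competitor coincides with $(A_n,\bu_n)$. The energy therefore changes by at most
\[
C|t|\big(1+P(A_n,O)+\no{\nabla\bu_n}^2_{L^2(O)}\big)\le C|A_n\triangle\tilde A| .
\]
The potential term of the competitor itself differs from that of $A_n$ by at most $C|A_n\triangle\tilde A|$.
\end{proof}

\subsection{Density estimate and compactness}
We first record a standard observation. Let $\bu_n$ be equilibria in a ball, for converging materials and for sets converging in $L^1_{\rm loc}$, with $\E(\bu_n)$ bounded in $L^2$. By Korn's inequality, after subtracting infinitesimal rigid motions, a subsequence converges weakly in $H^1$ to an equilibrium $\bu$. Testing \eqref{equil} with $\zeta^2(\bu_n-\bu)$ for a cut-off function $\zeta$ shows that
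\begin{equation}\label{strong}
\E(\bu_n)\to\E(\bu)\quad\text{strongly in }L^2_{\rm loc}.
\end{equation}

\begin{lem}\label{lem:dens}
For $\bd$ in a compact set of materials and $\Lambda$ in a bounded set, there is $\gamma_0>0$ with the following property. If $(A,\bu)$ is a $\Lambda$-minimiser near $\overline{B_r(x)}$, with $x\in\pd A$ and $r\le\gamma_0$, then
\[
Y(r):=P(A,B_r(x))+\int_{B_r(x)}|\E(\bu)|^2\ge\gamma_0r^2 .
\]
\end{lem}

\begin{proof}
All balls are centred at $x$. We claim that for each $\tau\in(0,1/4)$ there is $\gamma\in(0,\tau^8]$ such that $P(A,B_r)\le\gamma r^2$ implies
\[
\int_{B_{2\tau r}}|\E(\bu)|^2\le C\tau^3\int_{B_r}|\E(\bu)|^2+Cr^3,
\]
with $C$ independent of $\tau$. Subtracting the equilibrium with zero boundary values on $\pd B_r$, whose energy is at most $Cr^3$, we may assume $\E^*=0$. If the claim failed, the relative isoperimetric inequality and \eqref{strong} would give a normalised sequence of equilibria converging to a solution of a system with constant coefficients. This contradicts the interior estimates for such systems.

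Next we compare $A$ with $A\setminus B_\rho$ or $A\cup B_\rho$, for a suitable $\rho\in(\tau r,2\tau r)$, and keep $\bu$. This gives
\[
P(A,B_{\tau r})\le\frac{\min(|A\cap B_r|,|B_r\setminus A|)}{\tau r}+C\int_{B_{2\tau r}}|\E(\bu)|^2+Cr^3 .
\]
The first term on the right is at most $C\gamma^{1/2}\tau^{-1}P(A,B_r)$. Thus $Y(r)\le\gamma r^2$ implies $Y(\tau r)\le C\tau^3Y(r)+Cr^3$.

Fix $\tau$ with $C\tau\le1/2$. If $Y(r)<\gamma_0r^2$ and $r\le\gamma_0$, with $\gamma_0$ small, iteration gives $Y(\rho)=o(\rho^2)$ as $\rho\to0$. This is impossible at a point of the reduced boundary. Such points are dense in $\pd A$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:comp}
Let $\bd_n\to\bd$ and $\Lambda_n\to\Lambda$. Let $(A_n,\bu_n)$ be $\Lambda_n$-minimisers for $\bd_n$ in a ball $O$, with $\E(\bu_n)$ bounded in $L^2(O)$. Then, along a subsequence, $A_n\to A$ in $L^1_{\rm loc}$ and $\E(\bu_n)\to\E(\bu)$ in $L^2_{\rm loc}$, where $(A,\bu)$ is a $\Lambda$-minimiser for $\bd$. If $x_n\in\pd A_n$ and $x_n\to x\in O$, then $x\in\pd A$.
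\end{lem}

\begin{proof}
Comparison with $(A_n\setminus B,\bu_n)$ bounds the perimeters locally. The convergence then follows from compactness in $BV$ and \eqref{strong}.

Let $(\tilde A,\bu+\bv)$ be a competitor. Choose a ball $B\Subset O$ that compactly contains the variation and satisfies $P(A_n,\pd B)=0$ and $\Ha(\pd B\cap(A_n\triangle A))\to0$ along a subsequence. We compare $(A_n,\bu_n)$ with $((\tilde A\cap B)\cup(A_n\setminus B),\bu_n+\bv)$. All bulk terms converge by \eqref{strong}, so the limit is a $\Lambda$-minimiser. The choice $\tilde A=A$, $\bv=\bm0$ shows that the perimeter measures converge weakly.

Hence the bound of Lemma \ref{lem:dens} passes from $x_n$ to $x$. If $x\notin\pd A$, then $\bu$ would be smooth near $x$ and $Y(r)=O(r^3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Existence follows from Lemma \ref{lem:cc}. Lemma \ref{lem:loc}, applied to a constant sequence, and Lemma \ref{lem:dens} show that balls of a fixed radius centred on $\pd A$ carry a fixed amount of energy. So $\pd A$ is bounded. Since $|A|<\infty$, the set $A$ is bounded as well.
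\end{proof}

\section{Estimates under transversely isotropic elasticity}
In this section $Q_0$ and $Q_1$ are given by $(\mathrm{A1})$. The letters $c$ and $C$ denote positive absolute constants, $\delta$ is sufficiently small, and
\[
\ell:=\log(1/\delta),\qquad\eta:=\delta^{1/2}\ell^2 .
\]
We treat two situations together, distinguished by a parameter $\lambda$.
\begin{enumerate}[label=$(\mathrm{S\arabic*})$,start=0]
\item $\lambda=0$, and $(A,\bu)$ is a $0$-minimiser in $\R^3$ for the material $(Q_0,Q_1,0)$, with $\int_{B_R}|\E(\bu)|^2=O(R^2)$ as $R\to\infty$.
\item $\lambda=1$, and $(A,\bu)$ is a ground state of volume $V\ge\delta^2$ for $\bd_\delta$.
\end{enumerate}
In both cases we set
\[
m:=\lambda+\dv'\bu',\qquad b:=1-(1-\delta)\one_A .
\]

\subsection{Reduction to a scalar equation}
We have $Q_1(e)=Q_0(e)-(1-\delta)(e_{11}+e_{22})^2$, and $(\mathrm{A2})$ is chosen so that $Q_1(\E^*,e)=(1-\delta)(e_{11}+e_{22})$. Therefore $\F$ differs by a constant multiple of $\lambda|A|$ from
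\[
\G(A,\bu):=P(A)+\int Q_0(\E(\bu))-(1-\delta)\int_Am^2 .
\]
In case $(\mathrm{S0})$ this expression is understood on large balls.

For $\bv\in\dot H^1$, integration by parts gives $\int\det\nabla'\bv'=0$ and $\int\pd_z\bv'\cdot\nabla'v_3=\int\dv'\bv'\,\pd_zv_3$. Hence
\begin{equation}\label{null}
\int Q_0(\E(\bv))=\int(\dv'\bv')^2+|\pd_z\bv'|^2+\tfrac\delta2(\curl'\bv')^2+|\nabla'v_3|^2+\tfrac4\delta(\pd_zv_3)^2 .
\end{equation}
The decoupling of $\bv'$ and $v_3$ reflects the relation $C_{13}+C_{44}=0$ between the Voigt moduli, a special case familiar from waves in hexagonal crystals. The polarised form of \eqref{null} remains valid if one field is in $H^1_{\rm loc}$ and the other has compact support.

The equilibrium equation reads
\begin{equation}\label{eq2}
\int Q_0(\E(\bu),\E(\bv))=(1-\delta)\int_Am\dv'\bv' .
\end{equation}
Choosing $\bv=(\nabla'h,0)$ and using \eqref{null}, we obtain
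\begin{equation}\label{adj}
\int m\,(\pd_z^2h+b\Delta'h)\,dx=0\qquad\text{for all }h\in H^2(\R^3)\text{ with compact support}.
\end{equation}
In particular, $m$ is harmonic in every open set that does not meet $A$.

Now let $\tilde A\triangle A$ be bounded, and let $\tilde b$ be the coefficient belonging to $\tilde A$. Let $\bv\in H^1(\R^3)^2$ be a horizontal field with compact support, and put $\xi:=\dv'\bv$. Expanding the squares and using \eqref{null} and \eqref{eq2}, we find
\begin{equation}\label{incr}
\G(\tilde A,\bu+(\bv,0))-\G(A,\bu)=P(\tilde A)-P(A)+\RR(\tilde A,\bv),
\end{equation}
where
\[
\RR(\tilde A,\bv):=\int b\,\xi^2+|\pd_z\bv|^2+\tfrac\delta2(\curl'\bv)^2+(\tilde b-b)(m+\xi)^2\,dx .
\]
The identities \eqref{adj} and \eqref{incr} use only that $\bu$ is an equilibrium.

\subsection{Needles and the volume constraint}
\begin{lem}\label{lem:needle}
Let $\bu$ be an equilibrium, and suppose that $A\cap B_{2r}(x)=\emptyset$ and $m\ge0$ in $B_{2r}(x)$. Let $Z:=x+D_{\sqrt\delta r}\times(-\frac r2,\frac r2)$. Then there is a field $\bv$ with
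\[
\RR(A\cup Z,\bv)\le-c\,\ell^{-1}r^3m(x)^2 .
\]
\end{lem}

\begin{proof}
We may take $x=0$, and we set $\rho:=\sqrt\delta r$. Let $\Gamma$ be a radial function on $\R^2$ with
\[
\Delta'\Gamma=\one_{D_\rho}/|D_\rho|-\one_{D_r}/|D_r| .
\]
Then $\nabla'\Gamma$ vanishes outside $D_r$, and $|\nabla'\Gamma|\le\min(|x'|/\rho^2,1/|x'|)$. Hence $\int|\nabla'\Gamma|^2\le C\ell$.

Take $\zeta\in C_c^\infty(-\frac r2,\frac r2)$ with $0\le\zeta\le1$, $\int\zeta\ge r/2$ and $|\zeta'|\le C/r$. For $a\ge0$ put $\bv:=a\zeta(z)\nabla'\Gamma$. Then $\curl'\bv=0$ and
\[
\RR(A\cup Z,\bv)=\int_{\R^3\setminus Z}\xi^2+\delta\int_Z\xi^2+\int|\pd_z\bv|^2-(1-\delta)\int_Z(m^2+2m\xi).
\]
The first three terms are bounded by $C\ell a^2/r$. On $Z$ we have $\xi\ge0$ and $\int_Z\xi\ge car$, and $m\ge c\,m(0)$ by Harnack's inequality for harmonic functions. Thus $\RR\le C\ell a^2/r-c\,a\,r\,m(0)$, and it remains to optimise in $a$.
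\end{proof}

We note that $P(Z)\le4\pi\sqrt\delta r^2$ and $|Z|=\pi\delta r^3$.

\begin{lem}\label{lem:cmp}
There is $\kappa\ge c\lambda/(\delta\ell)$ such that, for $\tilde A$ and $\bv$ as in \eqref{incr} with $\tilde A\subset A$ or $A\subset\tilde A$,
\begin{equation}\label{cmp}
P(A)-P(\tilde A)+\kappa|A\setminus\tilde A|\le\RR(\tilde A,\bv)+\lambda\delta^{-1}|\tilde A\setminus A| .
\end{equation}
\end{lem}

\begin{proof}
In case $(\mathrm{S0})$ this is minimality, with $\kappa=0$. In case $(\mathrm{S1})$ let $g(V)$ be the minimum of $\G$ at volume $V$, and set $\kappa:=-g(V)/V$.

By \eqref{fmono} the quotient $g(V)/V$ is decreasing. Hence $g(\tilde V)\ge g(V)+\kappa(V-\tilde V)$ for $\tilde V\le V$.

By \eqref{null} and the inequality $(m-1)^2-(1-\delta)m^2\ge-1/\delta$, the bulk part of $\G+|A|/\delta$ is non-negative. Dilation therefore shows that $g(V)+V/\delta$ is non-decreasing, so that $g(\tilde V)\ge g(V)-(\tilde V-V)/\delta$ for $\tilde V\ge V$. Combining these two bounds with \eqref{incr} gives \eqref{cmp}.

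To estimate $\kappa$, we apply \eqref{incr} and Lemma \ref{lem:needle} to the equilibrium $(\emptyset,\bm0)$, for which $m\equiv1$. With $r$ defined by $\pi\delta r^3=V$, this yields
\[
g(V)\le4\pi\sqrt\delta r^2-cr^3/\ell .
\]
Since $r\ge(\delta/\pi)^{1/3}$, the first term is at most half the modulus of the second for small $\delta$. Hence $\kappa\ge c/(\delta\ell)$.
\end{proof}

\subsection{Positivity}
Equation \eqref{adj} is the adjoint of an equation in non-divergence form. Its non-negative solutions were studied by Bauman \cite{Bau} and by Fabes and Stroock \cite{FS}. We need a criterion for a solution to be non-negative.

We use the Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{GT} in the following form. Let $h\ge0$ be a $W^{2,3}_{\rm loc}$-solution of $\pd_z^2h+\beta\Delta'h=qh$ in $\{R/2<|x|<4R\}$, where $\delta\le\beta\le1$ and $0\le q\le R^{-2}$. Then $\max h\le C_H\min h$ on $\{R\le|x|\le3R\}$, with $C_H$ depending only on $\delta$.

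\begin{lem}\label{lem:sign}
Let $\gamma_*:=1/(3C_H)$. Let $m$ satisfy \eqref{adj} and $\int_{B_R}m^2=O(R^3)$ as $R\to\infty$. Suppose that, for all large $R$,
\[
\int_{|x|>R}e^{-|x|/R}\,m_-\,dx\le\gamma_*\int_{B_{3R}\setminus B_R}m_+\,dx .
\]
Then $m\ge0$ almost everywhere in $\R^3$.
\end{lem}

\begin{proof}
Let $0\le\Psi\in C_c^\infty(\R^3)$, and take $R$ so large that $\Psi$ is supported in $B_{R/2}$ and the hypothesis holds. Let $b_j$ be mollifications of $b$, and set
\[
\mathcal L_j:=\pd_z^2+b_j\Delta',\qquad q:=R^{-2}\one_{\{|x|>R\}}.
\]
We solve $\mathcal L_jh_j-qh_j=-\Psi$ in $\R^3$ by taking the increasing limit of the solutions with zero boundary values on large balls \cite[Theorem 9.15]{GT}.

The $h_j$ are non-negative and bounded uniformly in $j$. To see this, let $w\in C_c^\infty(\R^3)$ equal $-|x|^2$ on $B_R$. For a large constant $M$, the function $\no{\Psi}_{L^\infty}(M+w)$ is a non-negative supersolution for all $j$.

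The Hessian of $e^{-|x|/R}$ is at most $R^{-2}e^{-|x|/R}\,x\otimes x/|x|^2$, so this function is a supersolution in $\{|x|>R\}$. With $H_j:=\max_{\pd B_R}h_j$, the maximum principle and the Harnack inequality give
\begin{equation}\label{hj}
h_j\le3H_je^{-|x|/R}\ \text{ for }|x|\ge R,\qquad h_j\ge H_j/C_H\ \text{ on }B_{3R}\setminus B_R .
\end{equation}

For $h\in H^2(\R^3)$ we have $\mathcal L_jh=\Delta h-(1-b_j)\Delta'h$ and $\no{\Delta'h}_{L^2}\le\no{\Delta h}_{L^2}$. Hence $\delta\no{\Delta h}_{L^2}\le\no{\mathcal L_jh}_{L^2}$. The usual localisation and interpolation then bound $\no{h_j}_{H^2(B_1(x))}$ by a multiple of $e^{-|x|/R}$, uniformly in $j$ and $x$. So $h_j$ is admissible in \eqref{adj}, and by dominated convergence
\[
\int m\,(qh_j-\Psi)=\int m\,(b_j-b)\Delta'h_j\to0 .
\]
By \eqref{hj} and the hypothesis, $\int mqh_j\ge0$. Therefore $\int m\Psi\ge0$.
\end{proof}

In case $(\mathrm{S1})$ we have $m-1\in L^2(\R^3)$. The left-hand side in Lemma \ref{lem:sign} is then $O(R^{3/2})$, while the integral on the right is at least $cR^3$ for large $R$. Consequently,
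\begin{equation}\label{mpos}
m\ge0\quad\text{for every ground state in case }(\mathrm{S1}).
\end{equation}

\subsection{A priori estimates at a highest point}
We write
\[
\nu(r):=r^{-3}|A\cap B_r|,\qquad I(r):=r^{-2}\int_{B_r}|\E(\bu)|^2 .
\]

\begin{prop}\label{prop:main}
Assume $(\mathrm{S0})$ or $(\mathrm{S1})$, and suppose that $m\ge0$ and $A\subset\{z\le0\}$. Then, for all $r>0$ with $\lambda r\le\sqrt\delta$ and for almost every $\rho\in(0,r)$,
\begin{gather}
\int_{K_r}b\,m^2\le C\eta r^2,\label{Dbound}\\
P(A,B_\rho)+\kappa|A\cap B_\rho|\le\Ha(A\cap\pd B_\rho)+C\eta r^2 .\label{almost}
\end{gather}
Moreover, if $m$ vanishes in $\{z>0\}$, then $m\equiv0$.
\end{prop}

\begin{proof}
We define the non-increasing function $s(r):=\ell^{1/2}(\sqrt\delta/r+\lambda)^{1/2}$.

\medskip\noindent\textbf{Bound above the tumour.}
Let $x=(x',z)$ with $z>0$. We insert the needle of Lemma \ref{lem:needle}, with $r=z/2$, into \eqref{cmp}. This gives
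\[
c\,\ell^{-1}r^3m(x)^2\le4\pi\sqrt\delta r^2+\pi\lambda r^3,
\]
that is,
\begin{equation}\label{above}
m(x',z)\le Cs(z)\qquad\text{for all }z>0 .
\end{equation}

\medskip\noindent\textbf{Bound on horizontal slices.}
Let $p:=z+3-|x'|^2$. Let $\theta=\theta(z)$ be smooth, equal to $1$ for $z\le1$ and to $0$ for $z\ge2$. The function $h:=\theta p_+^{20}$ is of class $C^2$ and has compact support. For $z\le1$ we have $p\le4$, and so
\[
\pd_z^2h+b\Delta'h=20p_+^{18}\big(19(1+4b|x'|^2)-4bp\big)\ge p_+^{18}.
\]
Since $p\ge1$ on $K_1$ and $m\ge0$, testing \eqref{adj} with $h(\cdot/r)$ yields
\begin{equation}\label{mass}
\int_{K_r}m\le C\int_{D_{3r}\times(r,2r)}m\le Cs(r)r^3\qquad\text{for all }r>0.
\end{equation}
The first inequality proves the last assertion of the proposition.

For $\vartheta\in C_c^\infty(D_2)$, the function $M(z):=\int m\,\vartheta(x'/r)\,dx'$ satisfies $M''=-\int bm\,\Delta'[\vartheta(x'/r)]\,dx'$, by \eqref{adj}. So \eqref{mass} controls both $M$ and $r^2M''$ in $L^1(-r,r)$. Taking $\vartheta\ge\one_{D_1}$, we conclude that
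\begin{equation}\label{slice}
\operatorname*{ess\,sup}_{|z|<r}\int_{D_r}m(x',z)\,dx'\le Cs(r)r^2\qquad\text{for all }r>0.
\end{equation}

\medskip\noindent\textbf{Energy estimate.}
Fix $r>0$ and abbreviate $s:=s(r)$. In this step and the next we take $r$ as the unit of length, leaving the values of $m$ unchanged. By \eqref{slice}, the integral of $m$ over almost every horizontal slice of $K_3$ is at most $Cs$.

Let $\omega\in C_c^\infty(D_1)$ be radial and non-negative with $\int\omega=1$, and define
\[
\bk(x'):=\frac{x'}{2\pi|x'|^2}\Big(1-\int_{D_{|x'|}}\omega\Big),\qquad\by:=\bk*m .
\]
All convolutions are taken in $x'$. The kernel $\bk$ is supported in $\overline{D_1}$ and is curl-free, and $\dv'\bk$ is the Dirac mass minus $\omega$.

Since $\bk$ is odd, $\by=\bk*\dv'\bu'$. This is the image of $\bu'$ under a bounded Fourier multiplier with compactly supported kernel, so $\by\in H^1_{\rm loc}$. Using \eqref{adj} and $\Delta'\bk=\nabla'\dv'\bk$, we obtain
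\begin{equation}\label{yeq}
\dv'\by=m-\omega*m,\qquad\curl'\by=0,\qquad\pd_z^2\by=-\nabla'\big(bm-\omega*(bm)\big).
\end{equation}
On $K_2$ we have $0\le\omega*(bm)\le\omega*m\le Cs$.

We split $\bk$ at $|x'|=\delta$. The outer part has $L^2$-norm at most $C\ell^{1/2}$, and the inner part has $L^1$-norm at most $C\delta$. Young's convolution inequality and $b\ge\delta$ give
\begin{equation}\label{ybound}
\int_{K_2}|\by|^2\le C\ell s^2+C\delta\int_{K_3}bm^2 .
\end{equation}

Let $\zeta\in C_c^\infty(K_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $K_1$. Testing the last equation in \eqref{yeq} with $\zeta^2\by$ leads to
\[
\int|\pd_z(\zeta\by)|^2+\int\big(bm-\omega*(bm)\big)\big(\zeta^2m-\zeta^2\,\omega*m+2\zeta\nabla'\zeta\cdot\by\big)=\int(\pd_z\zeta)^2|\by|^2 .
\]
The leading term of the second integral is $\int\zeta^2bm^2$. The term $2bm\zeta\nabla'\zeta\cdot\by$ is bounded in modulus by $\frac12\zeta^2bm^2+C|\by|^2$. Every other term contains a factor $\omega*m$ or $\omega*(bm)$. By the slice bound, its integral is at most $Cs^2+C\int_{K_2}|\by|^2$ in modulus. Hence
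\begin{equation}\label{cacc}
\int|\pd_z(\zeta\by)|^2+\zeta^2bm^2\le C\ell s^2+C\delta\int_{K_3}bm^2 .
\end{equation}

In the original variables, with $Y_0(r):=\int_{K_r}bm^2$, this says that
\[
Y_0(r)\le C\ell s(r)^2r^3+C\delta\,Y_0(3r)\qquad\text{for all }r>0.
\]
Recall that $s$ is non-increasing and that $Y_0(R)=O(R^3)$ as $R\to\infty$. If $27C\delta\le\frac12$, iteration towards large radii gives
\begin{equation}\label{Dall}
Y_0(r)\le C\ell s(r)^2r^3\qquad\text{for all }r>0.
\end{equation}
For $\lambda r\le\sqrt\delta$ we have $\ell s(r)^2r^3\le2\eta r^2$, and \eqref{Dbound} follows.

\medskip\noindent\textbf{Removal of the tumour from a ball.}
Again with $r$ as the unit of length, let $\rho<1$, $\tilde A:=A\setminus B_\rho$ and $\bv:=-\zeta\by$. Then
\[
\xi=-\zeta(m-\omega*m)-\nabla'\zeta\cdot\by,\qquad|\curl'\bv|\le C|\by| .
\]
On $B_\rho$, which contains the support of $\tilde b-b$, we have $m+\xi=\omega*m\le Cs$. By \eqref{ybound}, \eqref{cacc} and \eqref{Dall}, each of the four terms of $\RR(\tilde A,\bv)$ is therefore at most $C\ell s^2$.

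In the original variables this means $\RR(\tilde A,\bv)\le C\eta r^2$. For almost every $\rho$ we have $P(A)-P(\tilde A)=P(A,B_\rho)-\Ha(A\cap\pd B_\rho)$. Now \eqref{almost} follows from \eqref{cmp}.
\end{proof}

\begin{prop}\label{prop:thin}
Under the assumptions of Proposition \ref{prop:main}, the following hold.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If $\lambda r\le\sqrt\delta$ and $\nu(r)\le\eta$, then $\nu(r/2)\le\frac12\delta^{2/3}\le\eta$ and $P(A,B_{r/2})\le C\eta r^2$.
\item There are $\tau\in(0,1)$ and $K>0$, depending only on $\delta$, such that $I(\tau r)\le\frac12I(r)+\frac12K$ whenever $\lambda r\le\sqrt\delta$.
\item In case $(\mathrm{S1})$, we have $\nu(r)\le\frac12\delta^{2/3}$ and $P(A,B_r)\le C\eta r^2$ for all $r\le\sqrt\delta/4$. Moreover, $\limsup_{r\to0}I(r)\le K$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $\rho\in(r/2,r)$ such that \eqref{almost} holds and $\Ha(A\cap\pd B_\rho)\le2\nu(r)r^2$. Then $P(A\cap B_\rho)\le C(\nu(r)+\eta)r^2$, and the isoperimetric inequality gives
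\begin{equation}\label{iter}
\nu(r/2)\le C(\nu(r)+\eta)^{3/2}.
\end{equation}
The right-hand side is at most $C\delta^{3/4}\ell^3$, which is below $\frac12\delta^{2/3}$ for small $\delta$. The perimeter bound follows from the same choice of $\rho$.

(ii) Compare the solution $\bu$ of \eqref{eq2} with the solution of the homogeneous constant coefficient system that has the same boundary values on $\pd B_r$. For $\tau\le1/2$ this gives
\[
\int_{B_{\tau r}}|\E(\bu)|^2\le C_\delta\tau^3\int_{B_r}|\E(\bu)|^2+C_\delta\int_{B_r}m^2 .
\]
We choose $\tau$ with $C_\delta\tau\le\frac12$ and use \eqref{Dbound}.

(iii) For $r\in[\sqrt\delta/4,\sqrt\delta/2]$, inequality \eqref{almost} at radius $2r$ gives $\kappa|A\cap B_r|\le Cr^2$. Hence $\nu(r)\le C\ell\sqrt\delta\le\eta$ for small $\delta$. It remains to iterate (i) and (ii).
\end{proof}

By Theorem \ref{thm:ex} and \eqref{mpos}, part (iii) applies at every highest point of a ground state, after a translation. By the symmetry $z\mapsto-z$ it also applies at every lowest point. This proves \eqref{perbound}, and it already shows that these points are singular.

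\section{Stability of the tips}
We now fix a small $\delta$, and constants may depend on it. For any pair $(A,\bu)$ and any centre $x_0$, we define $\nu(r)$ and $I(r)$ as before, with balls centred at $x_0$. We also set
\[
N_+(r):=r^{-5/2}\int_{B_{3r}(x_0)\setminus B_r(x_0)}(\dv'\bu')_+,\qquad N_-(r):=r^{-5/2}\int_{B_r(x_0)}(\dv'\bu')_- .
\]
The values of these four quantities at radius $r\rho$ equal those of the rescaled pair \eqref{rescale} at radius $\rho$. They are jointly continuous with respect to $r>0$, $x_0$, and the convergence in Lemma \ref{lem:comp}.

\subsection{Blow-up limits}
Let $\K$ be the class of pairs that satisfy $(\mathrm{S0})$ and
\[
0\in\pd A,\qquad A\subset\{z\le0\},\qquad m\ge0,\qquad\nu(r)\le\delta^{2/3}\ \text{ for all large }r .
\]

\begin{lem}\label{lem:K}
There is $c_0>0$ such that every element of $\K$ satisfies, for all $r>0$,
\[
I(r)\le K,\qquad c_0\le\nu(r)\le\tfrac12\delta^{2/3},\qquad N_+(r)\ge c_0,\qquad N_-(r)=0 .
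\]
\end{lem}

\begin{proof}
The upper bounds follow by iterating parts (i) and (ii) of Proposition \ref{prop:thin}, starting from arbitrarily large radii. Consequently $\K$ is compact, by Lemma \ref{lem:comp} and a diagonal argument. It is also invariant under \eqref{rescale} with $x_0=0$. It therefore suffices to show that $\nu(1)>0$ and $N_+(1)>0$ for each element.

The first inequality holds because $0\in\pd A$. Suppose that $N_+(1)=0$. Then the harmonic function $m$ vanishes on an open subset of $\{z>0\}$, hence on this whole half-space. By Proposition \ref{prop:main}, $m\equiv0$.

In that case $\RR(\tilde A,\bm0)=0$ for all $\tilde A$, so \eqref{almost} and \eqref{iter} hold with $\eta$ replaced by $0$. It follows that $\nu(r/2)\le C\nu(r)^{3/2}\le\frac12\nu(r)$ for all $r$. Since $\nu$ is bounded, $\nu\equiv0$, a contradiction.
\end{proof}

With $\gamma_*$ from Lemma \ref{lem:sign}, we call a radius $r$ \emph{good} for $(A,\bu,x_0)$ if
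\begin{equation}\label{good}
I(r)<2K,\qquad\frac{c_0}2<\nu(r)<\delta^{2/3},\qquad N_+(r)>\frac{c_0}2,\qquad N_-(r)<\frac{\gamma_*c_0}{20}.
\end{equation}
This is an open condition. By Lemma \ref{lem:K}, all radii are good for elements of $\K$.

Suppose that $A$ lies locally below $x_0\in\pd A$ and that all small radii are good. Then $x_0$ is a $\delta^{2/3}$-tip. Indeed, the lower bound on the strain follows from $N_+>c_0/2$ and the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{thm:tip}]
Let $x_0$ be a highest point. We show that all small radii are good at $x_0$. Otherwise there are radii $r_j\to0$ that are not good, and we rescale by \eqref{rescale} with $r=r_j$.

By Proposition \ref{prop:thin}(iii) and Lemmas \ref{lem:loc} and \ref{lem:comp}, a subsequence converges to a pair satisfying $(\mathrm{S0})$, with $0\in\pd A$, $A\subset\{z\le0\}$ and $\nu\le\frac12\delta^{2/3}$. By \eqref{mpos}, the horizontal divergence of the rescaled displacement is at least $-r_j^{1/2}$. So the limit belongs to $\K$.

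The radius $1$ is good for the limit. Hence $r_j$ is good for large $j$, a contradiction. Lowest points are treated by reflection, and \eqref{perbound} was proved above.
\end{proof}

\subsection{Persistence under perturbations}
\begin{prop}\label{prop:pers}
Let $(A,\bu)$ be a ground state as in Theorem \ref{thm:tip}, with $A\subset B_{R-1}$. Let $\bd_n\to\bd_\delta$. Let $(A_n,\bu_n)$ be a $\Lambda$-minimiser for $\bd_n$ in every ball of radius $r_1$ contained in $B_{R+1}$, where $\Lambda$ and $r_1$ do not depend on $n$. Suppose that $A_n\to A$ in $L^1(B_{R+1})$ and $\E(\bu_n)\rightharpoonup\E(\bu)$ in $L^2(B_{R+1})$. Then, for large $n$, the pair $(A_n,\bu_n)$ has at least two $\delta^{2/3}$-tips in $B_R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:comp}, the strains converge strongly in $L^2_{\rm loc}(B_{R+1})$. By the same lemma and the lower semicontinuity of the perimeter, $\pd A_n\cap\overline{B_R}\to\pd A$ in the Hausdorff distance.

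Let $x_n$ be a highest point of $\pd A_n\cap\overline{B_R}$. For large $n$, the set $A_n\cap B_R$ lies below $x_n$. We claim that $x_n$ is a $\delta^{2/3}$-tip for large $n$. The same then holds for a lowest point, by reflection, and the two points are distinct.

Suppose that the claim fails along a subsequence. We may assume that $x_n\to x_0$, which is a highest point of $\pd A$. By the proof of Theorem \ref{thm:tip}, there is $r_2<\min(r_1,1)/4$ such that all radii in $(0,r_2]$ are good for $(A,\bu,x_0)$.

Since $x_n$ is not a tip, there is a largest radius $r_n\in(0,r_2]$ that is not good for $(A_n,\bu_n,x_n)$. Because \eqref{good} is an open condition, $r_n\to0$.

We rescale by \eqref{rescale} with centre $x_n$ and factor $r_n$. All radii in $(1,r_2/r_n]$ are good for the rescaled pairs, so their strains are locally bounded in $L^2$. By Lemma \ref{lem:comp}, a subsequence converges to a pair $(A_\infty,\bu_\infty)$ that satisfies $(\mathrm{S0})$ for the \emph{unperturbed} forms $(\mathrm{A1})$. Moreover, $0\in\pd A_\infty$ and $A_\infty\subset\{z\le0\}$, and the non-strict versions of \eqref{good} hold for all radii $\rho\ge1$.

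Hence $m=\dv'\bu_\infty'$ solves \eqref{adj}. Since $\sum_{j\ge1}e^{-j}(j+1)^{5/2}<10$, we have for all $\rho\ge1$
\[
\int_{|x|>\rho}e^{-|x|/\rho}m_-\le\sum_{j\ge1}e^{-j}\int_{B_{(j+1)\rho}}m_-\le\frac{\gamma_*c_0}2\,\rho^{5/2}\le\gamma_*\int_{B_{3\rho}\setminus B_\rho}m_+ .
\]
Lemma \ref{lem:sign} gives $m\ge0$, and so $(A_\infty,\bu_\infty)\in\K$. The radius $1$ is therefore good for the limit. Thus $r_n$ is good for large $n$, contrary to its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
If the theorem were false, there would be materials $\bd_n\to\bd_\delta$ and ground states $(A_n,\bu_n)$ of volume $V$ with fewer than two $\delta^{2/3}$-tips. The energies for $\bd_n$ and $\bd_\delta$ differ by $o(1)\,(\no{\nabla\bu}_{L^2}^2+|A|)$. So $(A_n,\bu_n)$ is a minimising sequence for $\bd_\delta$. Lemmas \ref{lem:cc} and \ref{lem:loc} show that, after translations, a subsequence satisfies the assumptions of Proposition \ref{prop:pers}. This is a contradiction.
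\end{proof}

\section{Sharp interface limit}
\subsection{Passing to the limit in the phase field energy}
Fix $L$ and $\bd$. We use the theorem of Modica \cite{Mod} and Sternberg \cite{St}. Under $(\mathrm{B3})$ and the mass constraint, the first two terms of $E_{\eps,L}$ $\Gamma$-converge in $L^1$ to $P(A,\Omega_L)$ on the functions $2\cdot\one_A-1$ with $|A|=V$, and sequences of bounded energy are precompact. Such sequences are bounded in $L^4$, so they converge in $L^2$.

By $(\mathrm{B4})$ and Korn's inequality on $X(\Omega_L)$, the equilibrium displacement depends continuously on $\varphi$ as a map from $L^2$ to $H^1$. This follows as in \eqref{strong}, without a cut-off function. The elastic term and the nutrient term are thus continuous perturbations, compare \cite{G08}.

Consequently, minimisers of $E_{\eps,L}$ subconverge in $L^2\times H^1$ to a minimiser of
\begin{equation}\label{FL}
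\F(A,\bu;\Omega_L)+2\chi\int_A(\bar\sigma-\sigma_L)\,dx,\qquad A\subset\Omega_L,\quad|A|=V,\quad\bu\in X(\Omega_L),
\end{equation}
where $\bar\sigma:=\max\sigma$.

\subsection{Large domains}
Fix $\sigma_1$ with $\max_{\pd\Omega}\sigma<\sigma_1<\bar\sigma$. In this subsection $f$, $Q_1$ and $\E^*$ refer to $\bd_\delta$. Let $\chi$ satisfy
\begin{equation}\label{chi}
2\chi(\bar\sigma-\sigma_1)>Q_1(\E^*)+f(V)/V .
\end{equation}
Let $L_n\to\infty$ and $\bd_n\to\bd_\delta$, and let $(A_n,\bu_n)$ minimise \eqref{FL} for $L_n$ and $\bd_n$. To prove Theorem \ref{thm:pf}, it suffices to show that, along a subsequence, $(A_n,\bu_n)$ has two interior $\delta^{2/3}$-tips.

\medskip\noindent\textbf{Upper bound.}
Let $x_*\in\Omega$ be a maximum point of $\sigma$. We translate a ground state for $\bd_\delta$ to $L_nx_*$ and cut off its displacement at a distance of order $L_n$. This competitor shows that the minimum of \eqref{FL} is at most $f(V)+o(1)$.

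In particular, $\no{\E(\bu_n)}_{L^2}$ is bounded, and we may evaluate $\F$ with the material $\bd_\delta$ at the cost of an error $o(1)$. With $w_n:=|A_n\cap\{\sigma_{L_n}<\sigma_1\}|$ we obtain
\begin{equation}\label{upper}
\F(A_n,\bu_n;\Omega_{L_n})+2\chi(\bar\sigma-\sigma_1)w_n\le f(V)+o(1).
\end{equation}

\medskip\noindent\textbf{Far field.}
By Korn's inequality, $\hat\bu_n:=L_n^{1/2}\bu_n(L_n\,\cdot)$ is bounded in $X(\Omega)$. The sets $\hat A_n:=A_n/L_n$ have measure $VL_n^{-3}$. The rescaled equilibrium equation gives, for each $\bv\in X(\Omega)$,
\[
\Big|\int_\Omega Q_0(\E(\hat\bu_n),\E(\bv))\Big|\le C\no{\E(\bv)}_{L^2(\hat A_n)}+o(1)\to0 .
\]
Hence $\hat\bu_n\rightharpoonup\bm0$ in $X(\Omega)$, and so $L_n^{-1}\no{\bu_n}_{L^2}=\no{\hat\bu_n}_{L^2}\to0$.

\medskip\noindent\textbf{Lower bound.}
Choose $\theta_1,\theta_2\in C_c^\infty(\Omega;[0,1])$ such that $\theta_1=1$ near $\{\sigma\ge\sigma_1\}$ and $\theta_2=1$ on the support of $\theta_1$. Define
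\[
\tilde\bu_n:=\theta_1(\cdot/L_n)\,\bu_n,\qquad\tilde A_n:=A_n\cap\{\theta_2(\cdot/L_n)>t_n\}.
\]
By the coarea formula we can choose $t_n\in(0,1)$ such that $P(\tilde A_n)\le P(A_n,\Omega_{L_n})+CV/L_n$.

The previous step shows that $\E(\tilde\bu_n)-\theta_1(\cdot/L_n)\E(\bu_n)\to0$ in $L^2$. For $\theta\in[0,1]$ we have $Q_0(\theta e)\le Q_0(e)$ and, by convexity,
\[
Q_1(\theta e-\E^*)\le Q_1(e-\E^*)+(1-\theta)Q_1(\E^*).
\]
On $A_n\setminus\tilde A_n$ the new elastic energy density vanishes. Therefore
\begin{equation}\label{lower}
\F(\tilde A_n,\tilde\bu_n)\le\F(A_n,\bu_n;\Omega_{L_n})+Q_1(\E^*)w_n+o(1).
\end{equation}
On the other hand, $|\tilde A_n|\ge V-w_n$, and \eqref{fmono} gives
\[
\F(\tilde A_n,\tilde\bu_n)\ge f(V)-w_nf(V)/V .
\]
Combining this with \eqref{chi}, \eqref{upper} and \eqref{lower}, we find that $w_n\to0$ and $\F(\tilde A_n,\tilde\bu_n)\to f(V)$.

\medskip\noindent\textbf{Conclusion.}
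By Lemma \ref{lem:cc} there are points $x_n$ such that, after translation by $-x_n$ and along a subsequence, $(\tilde A_n,\tilde\bu_n)$ converges to a ground state for $\bd_\delta$. Since $w_n\to0$, the points $x_n$ stay within a bounded distance of $\{\sigma_{L_n}\ge\sigma_1\}$.

Hence there is $c>0$ such that, for large $n$, the ball $B_{cL_n}(x_n)$ lies in $\Omega_{L_n}$ and $(\tilde A_n,\tilde\bu_n)=(A_n,\bu_n)$ on it. We apply Lemma \ref{lem:loc} with $p_n=2\chi(\bar\sigma-\sigma_{L_n})$, and then Proposition \ref{prop:pers}. This yields two interior $\delta^{2/3}$-tips for large $n$, and Theorem \ref{thm:pf} is proved. \qed

\end{document}
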